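# A short proof of the surgery exact triangle in involutive Heegaard Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the surgery exact triangle of Hendricks, Hom, Stoffregen and Zemke for the minus and plus versions of involutive Heegaard Floer homology. We extend the involution over the square of surgeries on a two-component link, and recover the triangle from the link formed by a knot and its meridian. No new holomorphic curves are counted. We also give a short proof of their application, that Seifert fibered spaces do not generate the homology cobordism group.

## 1. Introduction

Ozsváth and Szabó [OS1] attach to a closed oriented 3-manifold $Y$ a chain complex $\mathit{CF}^-(Y)$ over $\mathbb F[U]$, where $\mathbb F=\mathbb Z/2$. Hendricks and Manolescu [HM] showed that conjugating Heegaard diagrams gives a homotopy involution $\iota$ of this complex. The homology of the cone of $1+\iota$ is involutive Heegaard Floer homology, which has become a standard tool for studying homology cobordism [HMZ, DHST].

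Hendricks and Lipshitz [HL] proved a surgery exact triangle for the hat version of this theory by bordered methods, and Lin [Lin] proved one in $\mathrm{Pin}(2)$-monopole Floer homology. The triangle for the minus and plus versions is the central theorem of Hendricks, Hom, Stoffregen and Zemke [HHSZ1]. The purpose of this paper is to reprove it using only the formal properties of ordinary Heegaard Floer homology.

### 1.1. The involutive surgery exact sequence

Let $K\subset Y$ be a knot with meridian $\mu$ and framing $\lambda$. Write $Y_0$ and $Y_1$ for the surgeries with slopes $\lambda$ and $\lambda+\mu$. Boldface denotes coefficients in $\mathbb F[[U]]$.

**Theorem 1.1** ([HHSZ1, Theorem 1.2]). *For every framed knot $K$ in a closed oriented 3-manifold $Y$, there is an exact triangle of $\mathbb F[[U]][Q]/Q^2$-modules*
$$\cdots\to \mathbf{HFI}^-(Y)\to \mathbf{HFI}^-(Y_0)\to \mathbf{HFI}^-(Y_1)\to\cdots .$$
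*There are also such triangles for the plus and hat versions.*

The ordinary triangle identifies the complex of $Y$ with the cone of a cobordism map, and this map commutes with $\iota$ up to homotopy. Each choice of homotopy gives an endomorphism of the cone. The problem is to find a choice for which this endomorphism is $\iota$. This is not automatic, since the third map in a morphism of exact triangles need not come from any homotopy (compare [Nee]).

The geometric obstacle is that conjugation moves a surgery from one handlebody to the other. In [HHSZ1, §§6–19] it is overcome using doubled Heegaard diagrams, stabilization theorems for holomorphic polygons, and a deformation of matched moduli spaces.

### 1.2. Squares of surgeries

Our proof has two steps. First, we extend $\iota$ over the square of complexes given by the four surgeries on any two-component framed link. A stabilized Heegaard surface can be turned inside out by an isotopy. A link component can be moved to the other handlebody by also surgering a parallel copy and then cancelling with a 3-handle. Together these facts give the extension.

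Second, we apply this to $K$ and a $(-1)$-framed meridian. One row of the square is the cobordism map from $Y_0$ to $Y_1$. The cone of the other row is the complex of $Y\# S^1\times S^2$, which is two copies of the complex of $Y$. The map between the cones is an equivalence on one copy, and it factors through the action of $[K]\in H_1(Y)$ on the other. When $[K]$ is torsion this action is null-homotopic, which identifies the involution on the first cone. Every surgery triad can be rotated so that $[K]$ is torsion.

### 1.3. The homology cobordism group

Let $\Theta_{\mathit{SF}}\subset\Theta^3_{\mathbb Z}$ be the subgroup generated by Seifert fibered homology spheres. In [HHSZ1, Theorems 1.1 and 1.9], the quotient is shown to contain an element of infinite order by means of an involutive mapping cone formula. With a smaller example, that formula can be avoided.

**Theorem 1.2.** *The manifold $S^3_{+1}(-2T_{6,7}\#T_{6,13})$ has infinite order in $\Theta^3_{\mathbb Z}/\Theta_{\mathit{SF}}$. In particular, Seifert fibered spaces do not generate $\Theta^3_{\mathbb Z}$.*

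The quotient is now known to be infinitely generated [HHSZ2], and Mares, Nozaki and Taniguchi have shown that even graph homology spheres do not generate [MNT]. We do not reprove these results, nor the twisted triangle and mapping cone formula of [HHSZ1].

### 1.4. Relation to earlier work

We use no result of [HHSZ1, HHSZ2, HHSZ3], but several ideas have precedents.

- Hypercubes are due to Manolescu and Ozsváth [MO], and are used to compare involutions in [HHSZ1, HHSZ3].
- The parallel copy in Lemma 4.3 adapts the argument by which Ozsváth and Szabó compare alpha and beta 2-handle maps [OS3, Lemma 5.2]. Cancelling 2- and 3-handles play a similar role in the central hypercube of [HHSZ1].
- The relation between 0-framed meridians and the $H_1$-action is well known; see for example [DLVW].
- The knot in Theorem 1.2 is a summand of the knot used in [HHSZ1], where its involutive local class is computed. We recover what we need from a monomial ideal.

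### 1.5. Organization

Section 2 lists the results we quote, and Section 3 recalls hypercubes. In Section 4 we extend the involution over squares, and in Section 5 we prove Theorem 1.1. Section 6 proves Theorem 1.2 and is independent of Sections 3–5.

## 2. Involutive Heegaard Floer homology

Our 3-manifolds are closed, connected and oriented, with a basepoint $w$. Handles are attached away from $w$, and cobordisms carry the vertical path at $w$.

Put $R=\mathbb F[[U]]$. We write $\mathbf{CF}(Y)$ for the minus complex over $R$, summed over all $\mathrm{Spin}^c$ structures. It is finitely generated and free, and is defined by any weakly admissible diagram. We write $\mathfrak m_k$ for the polygon maps, which satisfy the $A_\infty$ relations, and we suppress almost complex structures.

By winding, a set of attaching curves can be isotoped so that adding it to each of finitely many weakly admissible multi-diagrams keeps them weakly admissible [OS1, §5], [JTZ, §9].

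Some sources below treat one $\mathrm{Spin}^c$ structure at a time. Their statements may be summed, because only finitely many structures contribute modulo a given power of $U$, and the null-homotopic maps form a closed submodule.

**(HF-1) Naturality** [JTZ], [HM, §2]. Any two diagrams of $(Y,w)$ are related by a transition map $\Psi$. These maps are well defined and transitive up to homotopy. A diffeomorphism isotopic to the identity rel $w$ induces $\Psi$.

If $\mathcal H=(\Sigma,\alpha,\beta)$ and $\bar{\mathcal H}=(-\Sigma,\beta,\alpha)$, there is a tautological isomorphism $\eta\colon\mathbf{CF}(\mathcal H)\to\mathbf{CF}(\bar{\mathcal H})$. By definition $\iota=\Psi\circ\eta$, and
$$\mathbf{CFI}(Y)=\big(\mathbf{CF}(Y)\otimes\mathbb F[Q]/Q^2,\ \partial+Q(1+\iota)\big).$$
The plus and hat versions are obtained by tensoring over $R$ with $R[U^{-1}]/UR$ and $R/U$.

**(HF-2) Cobordisms** [OS3], [Z1, Theorems A–C], [HM, §4.5]. The maps $F_W=\sum_{\mathfrak t}F_{W,\mathfrak t}$ are invariants up to homotopy and satisfy the composition law. Thus disjoint handles commute, and a cancelling pair induces the map of the resulting diffeomorphism. Also $\iota F_{W,\mathfrak t}\simeq F_{W,\bar{\mathfrak t}}\,\iota$.

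**(HF-3) Triangles** [OS3, §4 and Lemma 5.2], [Z1, §8]. Call a link in a handlebody a *link of cores* if its exterior is a compression body. Let $\beta$ and $\beta'$ be attaching curves for a handlebody before and after surgery on a framed link of cores, possibly empty. Then $(\Sigma,\beta,\beta')$ presents a connected sum of copies of $S^1\times S^2$. Let $\Theta_{\beta,\beta'}$ be a cycle representing its top generator.

The map $\mathfrak m_2(-,\Theta_{\beta,\beta'})$ is homotopic to the 2-handle map, or to $\Psi$ if the link is empty. If $\beta\to\beta'\to\beta''$ are surgeries on disjoint sublinks of one link of cores, then $\mathfrak m_2(\Theta_{\beta,\beta'},\Theta_{\beta',\beta''})$ is homologous to $\Theta_{\beta,\beta''}$. The same statements hold on the alpha side.

**(HF-4) The ordinary triangle** [OS2, §9], [OS4, §4]. Let $\beta^0,\beta^1,\beta^2$ be the standard attaching curves for the slopes $\mu,\lambda,\lambda+\mu$ on a core of the beta handlebody, with top generators $\Theta_{01},\Theta_{12}$. Then $\mathfrak m_2(\Theta_{01},\Theta_{12})=0$. For any $\alpha$ making the diagram weakly admissible, the map
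$$\rho\colon \mathrm{Cone}\big(\mathbf{CF}(\alpha,\beta^0)\to\mathbf{CF}(\alpha,\beta^1)\big)\to\mathbf{CF}(\alpha,\beta^2),\qquad \rho(x,y)=\mathfrak m_3(x,\Theta_{01},\Theta_{12})+\mathfrak m_2(y,\Theta_{12})$$
is a quasi-isomorphism modulo $U$. By Lemma 3.1 below, it is a homotopy equivalence.

**(HF-5) The homology action** [OS1, §4.2.5], [Z1, §§4, 8]. A loop $\gamma\subset Y$ gives an endomorphism $A_\gamma$ of $\mathbf{CF}(Y)$, which is null-homotopic if $[\gamma]\in H_1(Y;\mathbb Z)$ is torsion. Up to homotopy, it commutes with the map of any 2-handle attached away from $\gamma$.

**(HF-6) The summand $S^1\times S^2$.** Let $s,g\colon\mathbf{CF}(Y)\to\mathbf{CF}(Y\#S^1\times S^2)$ be the maps of a 1-handle and of a 0-framed unknot, and let $\gamma=S^1\times\{pt\}$. Then $(s,g)$ is a homotopy equivalence from $\mathbf{CF}(Y)^{\oplus2}$, and $g\simeq A_\gamma s$.

For $Y=S^3$ this is the genus one calculation $s(1)=\theta^+$, $g(1)=\theta^-=A_\gamma\theta^+$. The general case follows because the connected sum equivalence is a graph cobordism map [HMZ, Proposition 5.2], and so commutes with handles and loops in the second summand.

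## 3. Hypercubes

### 3.1. Cubes of chain complexes

An *$n$-cube* is a finitely generated free $R$-complex $C=\bigoplus_{\varepsilon\in\{0,1\}^n}C^\varepsilon$ whose differential sends $C^\varepsilon$ into $\bigoplus_{\varepsilon'\ge\varepsilon}C^{\varepsilon'}$. The diagonal terms make each *vertex* $C^\varepsilon$ a complex. Morphisms and homotopies are required to be filtered in the same sense. The diagonal terms of a morphism are its *vertex maps*.

We call a 1-cube an *arrow* and a 2-cube a *square*. In each of its directions, an $(n+1)$-cube is the cone of a morphism of $n$-cubes. A morphism from $f\colon X\to X'$ to $g\colon Z\to Z'$ consists of morphisms $p\colon X\to Z$ and $p'\colon X'\to Z'$, together with a homotopy $p'f\simeq gp$.

**Lemma 3.1.**

1. *A morphism of cubes whose vertex maps are homotopy equivalences has a homotopy inverse which is a morphism of cubes.*
2. *A chain map of finitely generated free complexes over $R$ or $R[Q]/Q^2$ is a homotopy equivalence if it is a quasi-isomorphism modulo the maximal ideal.*

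*Proof.* Consider the cone of the given map. In (1), let $h$ be the sum of contractions of the cones of the vertex maps. In (2), let $h$ lift a contraction over $\mathbb F$. The chain map $z=\partial h+h\partial$ is invertible: it is unipotent in (1), and Nakayama's lemma applies in (2). So $z^{-1}h$ is a contraction of the cone, filtered in case (1). Its component from the target to the source is a homotopy inverse. ∎

### 3.2. Cubes of attaching curves

An *arrow of attaching curves* is a pair $\beta,\beta'$ with a cycle in $\mathbf{CF}(\beta,\beta')$. For us this cycle is always $\Theta_{\beta,\beta'}$. A *square of attaching curves* consists of four such arrows and a chain whose boundary is the sum of the two $\mathfrak m_2$-products from the first corner to the last. The alpha versions are defined in the same way, with the inputs in reverse order.

A cube of alpha curves and a cube of beta curves, jointly weakly admissible, *pair* to give a cube of complexes. Its vertices are the $\mathbf{CF}(\alpha^\delta,\beta^\varepsilon)$. Its differential is the sum of all $\mathfrak m_k(a,\dots,a',x,b,\dots,b')$, where the $a$'s and $b$'s run over composable sequences of the chosen chains. This squares to zero by the $A_\infty$ relations [MO].

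## 4. The involution on a square of surgeries

Let $K\cup J$ be a framed link in $Y$. For $\delta,\varepsilon\in\{0,1\}$, let $Y^{\delta\varepsilon}$ be the result of surgery on $K$ if $\delta=1$ and on $J$ if $\varepsilon=1$.

Fix disjoint tubular neighborhoods $N_K$ and $N_J$ missing $w$. They contain parallel copies $K'$ and $J'$, pushed off along the framings and framed in the same way. If two manifolds arise by replacing $N_K$ and $N_J$ by solid tori with the same meridians, we identify them by a diffeomorphism which is the identity elsewhere. This identification is unique up to isotopy, because a diffeomorphism of a solid torus fixing the boundary is isotopic to the identity rel boundary. In particular, the surgeries on $K'\cup J'$ are also the manifolds $Y^{\delta\varepsilon}$.

A *model* is a square whose vertex at $(\delta,\varepsilon)$ is the complex of a Heegaard diagram of $Y^{\delta\varepsilon}$. We write $\mathcal S\approx\mathcal S'$ if there is a morphism of models whose vertex maps are homotopic to the transition maps. This is an equivalence relation by Lemma 3.1.

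Let $\Sigma\ni w$ be a Heegaard surface for the exterior of $K\cup J$ which separates $K$ from $J$. A *split diagram* on $\Sigma$ is a weakly admissible tuple $\mathcal D=(\Sigma;\alpha^0,\alpha^1;\beta^0,\beta^1)$ of attaching curves for the two handlebodies, before and after surgery on the component each contains. Pairing $\alpha^0\to\alpha^1$ with $\beta^0\to\beta^1$ gives a model $\mathcal S(\mathcal D)$.

**Proposition 4.1.** *There is such a surface $\Sigma$, with $K$ on the alpha side, for which every $\mathcal S(\mathcal D)$ has an endomorphism whose four vertex maps are homotopic to $\iota$.*

The proof occupies the rest of this section.

### 4.1. Changing the attaching curves

**Lemma 4.2.** *If $\mathcal D$ and $\tilde{\mathcal D}$ are split diagrams for the same link on the same oriented surface, then $\mathcal S(\mathcal D)\approx\mathcal S(\tilde{\mathcal D})$.*

*Proof.* By passing through a third, sufficiently wound diagram, we may assume that all eight sets of curves are jointly weakly admissible. By (HF-3), the products along $\beta^0\to\beta^1\to\tilde\beta^1$ and $\beta^0\to\tilde\beta^0\to\tilde\beta^1$ are both homologous to $\Theta_{\beta^0,\tilde\beta^1}$. Hence these four sets form a square of attaching curves. Pairing it with $\alpha^0\to\alpha^1$ gives a morphism of models that changes the beta curves, and its vertex maps are transition maps. The alpha curves are changed in the same way. ∎

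### 4.2. Moving a component to the other handlebody

Now let $\Sigma$ be a Heegaard surface for the exterior of $K\cup K'\cup J\cup J'$, with $K,J'$ on the alpha side and $K',J$ on the beta side. It is also a Heegaard surface for the exterior of each sublink.

**Lemma 4.3.** *If $\mathcal D$ and $\mathcal D'$ are split diagrams on $\Sigma$ for $K\cup J$ and $K'\cup J'$, then $\mathcal S(\mathcal D)\approx\mathcal S(\mathcal D')$.*

*Proof.* Choose jointly weakly admissible attaching curves $\alpha,\alpha_K,\alpha_{J'}$ and $\beta,\beta_{K'},\beta_J,\beta_{K'J}$, where the subscripts record the surgeries. By Lemma 4.2 we may assume
$$\mathcal D=(\Sigma;\alpha,\alpha_K;\beta,\beta_J),\qquad \mathcal D'=(\Sigma;\alpha,\alpha_{J'};\beta,\beta_{K'}).$$
By (HF-3), the four beta sets form a square of attaching curves. Pairing it with $\alpha$ gives a model $\mathcal S''$. We show that $\mathcal S(\mathcal D)\approx\mathcal S''$.

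Pair the beta square with $\alpha\to\alpha_K$. This gives a 3-cube with directions $K,K',J$. Regard it as a diagram of arrows in the $J$ direction:
$$\begin{array}{ccc} X&\xrightarrow{\ f\ }&X_K\\ {\scriptstyle f'}\downarrow\ \ &&\ \ \downarrow{\scriptstyle g'}\\ X_{K'}&\xrightarrow{\ g\ }&X_{KK'}\end{array}\qquad\qquad g'f\simeq gf'.$$
The maps and the homotopy are filtered. The face $f$ is $\mathcal S(\mathcal D)$, and the face $f'$ is $\mathcal S''$.

After surgery on both $K$ and $K'$, the annulus between them caps off to a sphere. A 3-handle along this sphere cancels either one of the two 2-handles. It is disjoint from $J$, so by (HF-2) its map commutes with the $J$-handle map up to homotopy. Choosing a homotopy gives a morphism of arrows $t\colon X_{KK'}\to X_K$ whose vertex maps are 3-handle maps.

Both cancellations take place inside $N_K$, so they induce our fixed identifications. Hence the vertex maps of $tg'$ and of $tg$ are homotopic to transition maps.

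Let $\mathcal T$ be the model $tg'f\colon X\to X_K$. The pair $(\mathrm{id},tg')$ is a morphism from $\mathcal S(\mathcal D)$ to $\mathcal T$. The pair $(\mathrm{id},tg)$, with the homotopy $tgf'\simeq tg'f$, is a morphism from $\mathcal S''$ to $\mathcal T$. Thus $\mathcal S(\mathcal D)\approx\mathcal T\approx\mathcal S''$.

Finally, pair the same beta square with $\alpha\to\alpha_{J'}$. The same argument, applied to the parallel knots $J,J'$ with arrows in the $K'$ direction, gives $\mathcal S(\mathcal D')\approx\mathcal S''$. ∎

### 4.3. Turning the surface inside out

Let $\psi$ be a diffeomorphism of $Y$, supported in $N_K\cup N_J$, which takes the framed link $K\cup J$ to $K'\cup J'$.

**Lemma 4.4.** *After stabilizing $\Sigma$, there is a diffeomorphism $\phi_1$, isotopic to the identity rel $w$ and rel a neighborhood of $K\cup J$, such that $\phi=\psi\phi_1$ preserves $\Sigma$ and exchanges its sides.*

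*Proof.* Both $\Sigma$ and $\Sigma'=\psi^{-1}(\Sigma)$ are Heegaard surfaces for the exterior $E$ of $K\cup J$. They have the same genus, and both separate $K$ from $J$. By the Reidemeister–Singer theorem for manifolds with boundary (see [Sch]), they become isotopic in $E$ after equally many stabilizations. Stabilizing $\Sigma$ near $w$ also stabilizes $\Sigma'$. We may therefore assume that an ambient isotopy of $E$, fixed on $\partial E$, carries $\Sigma$ to $\Sigma'$.

The track of $w$ has both ends on $\Sigma'$. Since $\pi_1(\Sigma')\to\pi_1(E)$ is onto, the track is homotopic rel endpoints to a path in $\Sigma'$. Follow the isotopy by one that preserves $\Sigma'$ and slides the endpoint back along this path. The track is now a null-homotopic loop, so the isotopy can be deformed to fix $w$.

Let $\phi_1$ be its final map. Then $\phi(\Sigma)=\Sigma$. Moreover $\phi$ takes $K$, on the alpha side, to $K'$, on the beta side. ∎

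*Proof of Proposition 4.1.* Take $\Sigma$ and $\phi$ from Lemma 4.4. Let $\mathcal D$ be a split diagram on $\Sigma$ for $K\cup J$, and let $\bar{\mathcal D}=(-\Sigma;\beta^0,\beta^1;\alpha^0,\alpha^1)$. Reflection identifies the polygons of $\mathcal D$ with those of $\bar{\mathcal D}$ and preserves top generators. So $\eta$ is an isomorphism of squares $\mathcal S(\mathcal D)\to\mathcal S(\bar{\mathcal D})$.

The image $\phi(\bar{\mathcal D})$ is a split diagram on $\Sigma$ for $K'\cup J'$. On each $Y^{\delta\varepsilon}$, the map induced by $\phi$ is isotopic rel $w$ to our fixed identification. By (HF-1) and Lemma 4.3,
$$\mathcal S(\bar{\mathcal D})\approx\mathcal S(\phi(\bar{\mathcal D}))\approx\mathcal S(\mathcal D).$$
Composing these morphisms with $\eta$ gives an endomorphism whose vertex maps are homotopic to $\Psi\eta=\iota$. ∎

## 5. The involutive surgery exact sequence

### 5.1. A lemma on squares

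Regard a square with rows $f_\delta\colon A_\delta\to B_\delta$, for $\delta=0,1$, as a chain map $G\colon\mathrm{Cone}(f_0)\to\mathrm{Cone}(f_1)$. Let $i\colon B_0\to\mathrm{Cone}(f_0)$ and $\pi\colon\mathrm{Cone}(f_0)\to A_0$ be the inclusion and projection.

An endomorphism of the square gives endomorphisms $I_\delta$ of $\mathrm{Cone}(f_\delta)$ and a vertex map $I_A$ on $A_0$. These satisfy $GI_0\simeq I_1G$ and $\pi I_0=I_A\pi$.

**Lemma 5.1.** *Suppose that $Gi\simeq0$. Suppose also that $\sigma\colon A\to\mathrm{Cone}(f_0)$ is a chain map such that $G\sigma$ and $(\sigma,i)\colon A\oplus B_0\to\mathrm{Cone}(f_0)$ are homotopy equivalences. Then there is a homotopy equivalence $e\colon A_0\to\mathrm{Cone}(f_1)$ such that $I_1e\simeq eI_A$ for every endomorphism of the square.*

*Proof.* The map $(\sigma,i)$ is the identity on the subcomplex $B_0$ and induces $\pi\sigma$ on the quotients. Hence $\pi\sigma$ is a homotopy equivalence. After precomposing $\sigma$ with its inverse, we may assume that $A=A_0$ and $\pi\sigma\simeq\mathrm{id}$.

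Put $e=G\sigma$. Then $G\simeq e\pi$, since the two sides agree up to homotopy after composing with $\sigma$ and with $i$. Therefore
$$I_1e=I_1G\sigma\simeq GI_0\sigma\simeq e\pi I_0\sigma=eI_A\pi\sigma\simeq eI_A.\qquad∎$$

### 5.2. A knot and its meridian

Let $J$ be a meridian of $K$ with framing $-1$. Blowing down $J$ gives
$$Y^{00}=Y,\qquad Y^{01}\cong Y,\qquad Y^{10}=Y_0,\qquad Y^{11}\cong Y_1 .$$
The third slope in the triad of $J$ is $0$. Write $Y^{02}$ and $Y^{12}$ for 0-surgery on $J$, without and with surgery on $K$. Then $Y^{02}\cong Y\#S^1\times S^2$ and $Y^{12}\cong Y$.

Take $\Sigma$ from Proposition 4.1. Let $\beta^0,\beta^1,\beta^2$ be standard curves for the slopes $\infty,-1,0$ on $J$. Choose $\alpha^0,\alpha^1$ for $K$ so that all five sets are jointly weakly admissible. Put
$$A_\delta=\mathbf{CF}(\alpha^\delta,\beta^0),\qquad B_\delta=\mathbf{CF}(\alpha^\delta,\beta^1),\qquad C_\delta=\mathbf{CF}(\alpha^\delta,\beta^2).$$
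The split diagram $\mathcal D=(\Sigma;\alpha^0,\alpha^1;\beta^0,\beta^1)$ gives a square with rows $f_\delta\colon A_\delta\to B_\delta$. The row $f_1$ is the usual cobordism map from $Y_0$ to $Y_1$.

**Lemma 5.2.** *If $[K]\in H_1(Y;\mathbb Z)$ is torsion, then $\mathcal S(\mathcal D)$ satisfies the hypotheses of Lemma 5.1.*

*Proof.* By (HF-4), there are homotopy equivalences $\rho_\delta\colon\mathrm{Cone}(f_\delta)\to C_\delta$. Let $q\colon C_0\to C_1$ be the 2-handle map of $K$. Since $\mathfrak m_2(\Theta_{01},\Theta_{12})=0$, the $A_\infty$ relations for our five sets of curves give
$$\rho_1G\simeq q\rho_0 .$$

The map $g=\rho_0i$ is the 2-handle map from $Y^{01}$ to $Y^{02}$, whose attaching circle is a 0-framed unknot. Let $s\colon B_0\to C_0$ be the 1-handle map that creates the same summand $S^1\times S^2$. Its belt sphere is the spanning disk of $J$, capped off in the surgery solid torus. A meridian $\gamma$ of $J$ generates the first homology of this summand.

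Put $\sigma=\rho_0^{-1}s$. By (HF-6), $(\sigma,i)$ is a homotopy equivalence. The knot $K$ meets the belt sphere once, so its 2-handle cancels the 1-handle. Hence $qs$ is a homotopy equivalence, and so is $G\sigma\simeq\rho_1^{-1}qs$.

In $H_1(Y^{02})=H_1(Y)\oplus\mathbb Z\gamma$, the attaching circle of $q$ represents $[K]\pm\gamma$. Thus $\gamma$ equals $\mp[K]$ in $H_1(Y^{12})\cong H_1(Y)$, and is torsion there. By (HF-5) and (HF-6),
$$\rho_1Gi\simeq qg\simeq qA_\gamma s\simeq A_\gamma qs\simeq0.\qquad∎$$

### 5.3. Proof of Theorem 1.1

Suppose first that $[K]$ is torsion. Take the endomorphism of $\mathcal S(\mathcal D)$ given by Proposition 4.1. Its vertex maps represent $\iota$, and on $\mathrm{Cone}(f_1)$ it has the form
$$I_1=\begin{pmatrix}\iota&0\\H&\iota\end{pmatrix}.$$
Hence $F=f_1+QH$ is a chain map $\mathbf{CFI}(Y_0)\to\mathbf{CFI}(Y_1)$. Its cone is $\mathrm{Cone}(f_1)\otimes\mathbb F[Q]/Q^2$ with differential $\partial+Q(1+I_1)$.

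Lemmas 5.1 and 5.2 give a homotopy equivalence $e\colon\mathbf{CF}(Y)\to\mathrm{Cone}(f_1)$ and a homotopy $k$ between $I_1e$ and $e\iota$. So
$$e+Qk\colon\ \mathbf{CFI}(Y)\longrightarrow\mathrm{Cone}\big(F\colon\mathbf{CFI}(Y_0)\to\mathbf{CFI}(Y_1)\big)\tag{5.1}$$
is a chain map. By Lemma 3.1, it is a homotopy equivalence over $R[Q]/Q^2$. The long exact sequence of the cone is the required triangle. Tensoring (5.1) with $R[U^{-1}]/UR$ or $R/U$ gives the plus and hat versions.

Now suppose that $[K]$ is not torsion, and let $M$ be the exterior of $K$. The image of $H_1(\partial M;\mathbb Q)$ in $H_1(M;\mathbb Q)$ is one-dimensional. It survives in $H_1(Y;\mathbb Q)$, so $\mu$ maps to zero and $\lambda$ spans the image. The whole image therefore dies in $H_1(Y_0;\mathbb Q)$, and the dual knot in $Y_0$ is torsion.

With the framing given by the slope $\lambda+\mu$, the dual knot has triad $(Y_0,Y_1,Y)$. The first case applies to it and gives the same exact triangle, rotated. ∎

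## 6. An application to the homology cobordism group

### 6.1. Local equivalence

In this section complexes are graded and defined over $\mathbb F[U]$ unless written in boldface. We normalize so that $\mathit{CF}^-(S^3)=\mathbb F[U]$ with $1$ in degree zero, and we put $\omega=1+\iota$.

A *local map* is a grading-preserving chain map which commutes with $\iota$ up to homotopy and is an isomorphism on homology after inverting $U$. An *almost local map* need only commute with $\iota$ up to homotopy modulo $U$. A homology sphere is *(almost) locally trivial* if there are (almost) local maps in both directions between its complex and $\mathbb F[U]$. Connected sum corresponds to tensor product, and the local and almost local classes define homomorphisms $h$ and $\hat h$ on $\Theta^3_{\mathbb Z}$ [HMZ], [DHST, §3].

By [DS, Theorem 1.1], $h(\Theta_{\mathit{SF}})$ is spanned by the classes of $\Sigma(2,3,5)$ and of $\Sigma(2i+1,4i+1,4i+3)$ for $i\ge1$. The homomorphisms $f_j$ of [DHST, §1] factor through $\hat h$. They take the value $\delta_{ij}$ on the latter spheres and vanish on $\Sigma(2,3,5)$, which is detected by $d$. Consequently:
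$$\text{an almost locally trivial class in }\Theta_{\mathit{SF}}\text{ is locally trivial.}\tag{6.1}$$

### 6.2. The knot complex

Let $K=-2T_{6,7}\#T_{6,13}$. We use knot Floer complexes over $\mathbb F[u,v]$, where $u$ and $v$ have bidegrees $(-2,0)$ and $(0,-2)$, and $U=uv$. Let $A_0$ be the part of $\mathit{CFK}(K)$ in Alexander grading zero, with involution $\iota_K$.

The complex of a positive torus knot is a staircase, and $\iota_K$ is its reflection [OS6], [HM, §7]. Mirroring dualizes. On a connected sum, the involution is $(1+\partial_u\otimes\partial_v)(\iota\otimes\iota)$, where $\partial_u,\partial_v$ are the formal derivatives of the differential; one may equally exchange $\partial_u$ and $\partial_v$ [Z2, Theorem 1.1].

**Lemma 6.1.**

1. *$H_*(A_0)$ contains a non-torsion class $\xi$ of degree zero with $\omega\xi=U^2\tau$ for a torsion class $\tau$. In particular $V_0(K)=0$.*
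2. *No non-torsion class of degree zero in $H_*(A_0)$ is fixed by $\iota_K$.*
3. *There is a local map $A_0\to\mathbb F[U]$.*

*Proof.* The staircase $S$ of $T_{6,7}$ has vertices $a_0,\dots,a_5$ and edges $b_1,\dots,b_5$, with $\partial b_i=v^ia_{i-1}+u^{6-i}a_i$. Put $t(i)=i(i+1)/2$, and label the generators by monomials:
$$\ell(a_i)=u^{t(5-i)}v^{t(i)},\qquad \ell(b_i)=u^{t(6-i)}v^{t(i)}.$$
Then $S$ is a free resolution of the ideal $I$ generated by the $\ell(a_i)$.

The generators of $P=S\otimes S$ are the cells of a $5\times5$ grid, labelled by products. A $k$-cell has the bidegree of its label plus $(k,k)$. Let $L\subset P$ be the edge path through $a_0a_0,\ a_1a_0,\ a_1a_1,\ a_2a_1,\dots,a_5a_5$. Its steps are $1,5,1,5,2,4,2,4,\dots$, so it is the staircase of $T_{6,13}$. Since $t$ is convex, its vertex labels generate
$$I^2=(u^{30},\,u^{25}v,\,u^{20}v^2,\,u^{16}v^4,\,u^{12}v^6,\,u^9v^9,\,u^6v^{12},\dots,v^{30}).$$
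Thus $\mathit{CFK}(K)=\mathrm{Hom}(P,L)$ is quasi-isomorphic to $\mathrm{Hom}(P,I^2)$.

The involution sends a chain map $f\colon P\to L$ to $f'+\partial_vf'\partial_u$, where $f'=\iota_Lf\iota_P$. Differentiating $\partial f'=f'\partial$ shows that $f'\partial_u\simeq\partial_uf'$, and $\partial_v\partial_u=0$ on $L$. So the second term is null-homotopic. On the homology of $\mathrm{Hom}(P,I^2)$, the involution is therefore precomposition with $\iota_P$ followed by the exchange of $u$ and $v$.

By degrees, the cycles of bidegree $(0,0)$ in $\mathrm{Hom}(P,I^2)$ are spanned by the following maps, each zero on all other cells:

- the map $\zeta$, which sends every vertex to its label;
- the maps $e_{ij}$, which send $b_ib_j$ to $\ell(b_ib_j)/U\in I^2$.

The class $\zeta$ is non-torsion, because boundaries vanish on vertices. Each $Ue_{ij}$ is a boundary, because the grid has no second cohomology. Since $\partial_ub_i=(6-i)u^{5-i}a_i$ and $\partial_vb_j=jv^{j-1}a_{j-1}$, we have
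$$\iota_K\zeta=\zeta+\sum_{i,j\ \mathrm{odd}}e_{ij},\qquad \iota_Ke_{ij}=e_{6-i,6-j}.$$

For (1), take $\xi=\zeta+e_{11}+e_{13}+e_{15}+e_{31}$. Then $\omega\xi=e_{33}$, which sends $b_3b_3$ to $U^{11}$. As $U^9\in I^2$, this cycle is $U^2$ times a torsion cycle.

For (2), every non-torsion class of degree zero has the form $x=\zeta+\sum c_{ij}e_{ij}$. The cycle $\omega x$ sends $b_3b_3$ to $U^{11}$. A boundary of bidegree $(0,0)$ has the form $h\partial$, where $h$ sends each edge $c$ to $0$ or to $\ell(c)/U$. The edges of $b_3b_3$ have labels $u^{12}v^9$ and $u^9v^{12}$, and neither $u^{11}v^8$ nor $u^8v^{11}$ lies in $I^2$. So such boundaries vanish on $b_3b_3$, and $\omega x\ne0$ in homology.

For (3), define a chain map $T\colon\mathrm{Hom}(P,L)\to\mathbb F[u,v]$ by $T(f)=\mathrm{tr}(f|_L)$. A lift of $\zeta$ restricts on $L$ to a map homotopic to the identity, and $L$ has odd rank. So $T(\zeta)=1$. Let $T'$ be $T\iota_K$ followed by the exchange of $u$ and $v$. It is also $\mathbb F[u,v]$-linear and sends $\zeta$ to $1$.

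Both maps extend to the Alexander grading zero part $B$ of $v^{-1}\mathit{CFK}(K)$, with values in $\mathbb F[U]$. Since $B\simeq\mathit{CF}^-(S^3)=\mathbb F[U]$, the two extensions are homotopic. Restricting to $A_0\subset B$ gives $T\simeq T\iota_K$. ∎

### 6.3. Surgery along $K$

Write $Z_p=S^3_p(K)$, and fix a large odd integer $N$. We use three further facts.

- The complex of $Z_N$ in its self-conjugate $\mathrm{Spin}^c$ structure is $\iota$-equivariantly homotopy equivalent to $A_0$, shifted up by $(N-1)/4$ [HM, Theorem 1.5 and §6].
- For a negative definite cobordism $W$ of rational homology spheres with $b_1(W)=0$, each $F_{W,\mathfrak t}$ has degree $(c_1(\mathfrak t)^2+b_2(W))/4$ and is an isomorphism after inverting $U$ [OS5, §9].
- Since $V_0(K)=0$, the $d$-invariants of $Z_p$ for $p\ge1$ are those of $p$-surgery on the unknot, with $\mathrm{Spin}^c$ structures matched by the traces of the surgeries [NW, Proposition 1.6].

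**Lemma 6.2.** *There is a local map $\mathit{CF}^-(Z_1)\to A_0$, and an almost local map $\mathbb F[U]\to\mathit{CF}^-(Z_1)$.*

*Proof.* Attach 2-handles to $Z_1$ along $N-1$ meridians of $K$, each framed $-1$. This gives a cobordism $W$ to $Z_N$ with $H_1(W)=0$. If $x$ is the class of the handle on $K$ and $y_i$ are the new classes, then the $y_i-x$ form a basis of $H_2(W)$. They have square $-2$ and mutual products $-1$, so $W$ is negative definite and spin. The map of its spin structure has degree $(N-1)/4$ and commutes with $\iota$ up to homotopy by (HF-2). This is the local map.

For the second map, consider the ordinary exact sequence
$$R\to\mathbf{HF}^-(Z_p)\to\mathbf{HF}^-(Z_{p+1})\to R\to\cdots,\qquad p\ge1 .$$
The map to $R$ comes from a negative definite cobordism. Its values on tower generators are determined by degrees, so they are the same as for the unknot. For the unknot all the modules are free, and counting ranks shows that the map out of $R$ vanishes. Hence the map to $R$ is onto, for the unknot and therefore for $K$.

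It follows that the composite $j\colon\mathbf{HF}^-(Z_1)\to\mathbf{HF}^-(Z_N)$ is injective with free cokernel. In particular, it is an isomorphism on torsion submodules. It commutes with $\iota$ by (HF-2).

Write $\mathbf{HF}^-(Z_N)=H^0\oplus H^+\oplus H^-$, where $H^0$ is the self-conjugate summand and $\iota$ exchanges $H^\pm$. Let $y_0$ be a non-torsion class of degree zero for $Z_1$, and write $j(y_0)=z_0+z_++z_-$. The class $\omega y_0$ is torsion, so $z_-+\iota z_+$ is torsion. Also $z_0$ equals $c\xi$ modulo torsion, for some $c\in R$. Hence
$$c\xi+z_++\iota z_+=j(y)$$
for a class $y$ that differs from $y_0$ by torsion.

Now $j(\omega y)=cU^2\tau$, and $c\tau$ lies in the image of $j$. So $\omega y$ is $U^2$ times a torsion class. The degree zero component of $y$ is non-torsion and has the same property. Sending $1$ to a cycle that represents it gives an almost local map. ∎

*Proof of Theorem 1.2.* Lemmas 6.1(3) and 6.2 give a local map $\mathit{CF}^-(Z_1)\to\mathbb F[U]$ and an almost local map in the other direction. So $Z_1$ is almost locally trivial, and so are its multiples.

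Suppose that $n[Z_1]\in\Theta_{\mathit{SF}}$ for some $n\ge1$. By (6.1), $nZ_1$ is locally trivial. We obtain local maps
$$\mathbb F[U]\to\mathit{CF}^-(Z_1)^{\otimes n}\to\mathit{CF}^-(Z_1)\to A_0,$$
where the middle one maps all but one factor to $\mathbb F[U]$. The image of $1$ is a non-torsion class of degree zero fixed by $\iota_K$. This contradicts Lemma 6.1(2). ∎
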